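\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{req}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mcl}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\Ob}{\overline\Omega}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of the persistence criterion\\
for a population structured in phenotype and space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a Fisher-KPP equation for a population structured in space and in phenotype, with a competition that is nonlocal in the phenotype. Boutillon and Rossi proved that the sign of a generalised principal eigenvalue decides between extinction and persistence.

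We give a short proof of their theorem. Extinction comes from one energy estimate. Persistence holds because a weighted geometric mean of the density satisfies a logistic differential inequality. The same argument covers bounded and unbounded phenotype sets, and it uses neither eigenfunctions nor the Harnack inequality. It also shows that the environment need not be periodic, and that the population persists at every location.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Presentation of the model}

We study the density $u(t,x,\theta)$ of individuals with position $x\in\R^N$ and phenotype $\theta\in\Theta$. Here $\Theta$ is a bounded $C^2$ domain of $\R^P$, or $\R^P$ itself. We set $\Omega:=\R^N\times\Theta$ and $z=(x,\theta)$, and we let $\nabla$ and $\Delta$ act on $z$. The model reads
\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
\partial_tu&=\Delta u+\big(r(x,\theta)-\rho(t,x)\big)u&&\text{in }(0,+\infty)\times\Omega,\\
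\partial_\nu u&=0&&\text{on }(0,+\infty)\times\partial\Omega,\\
u(0,\cdot)&=u_0&&\text{in }\Omega,
\end{aligned}
\right.
\end{equation}
where $\nu$ is the outward normal, $r$ is the fitness, and
\[\rho(t,x):=\int_\Theta u(t,x,\theta)\de\theta\]
is the size of the population at $x$. Boundary conditions are void when $\Theta=\R^P$.

Because of the term $\rho u$, ordered initial data need not produce ordered solutions. Boutillon and Rossi \cite[Theorem~2.4]{BouRos24} showed that, in a periodic environment, the fate of the population can still be read from the linearised operator $\mcl:=\Delta+r$. Our aim is to give a simpler proof of this result.

\subsection{Related works}

\paragraph{Local equations.}
Without phenotype, the eigenvalue criterion is due to Cantrell and Cosner \cite{CanCos89} in bounded domains, and to Berestycki, Hamel and Roques \cite{BHR05} in periodic media. In these settings, a small multiple of a principal eigenfunction is a subsolution, and persistence follows by comparison.

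\paragraph{The proof of Boutillon and Rossi.}
The argument of \cite{BouRos24} adapts this scheme to \eqref{eq:main}. The eigenvalue is approximated by Dirichlet, periodic and mixed eigenproblems, with the help of \cite{BerRos09}. The time axis is then divided according to the size of the population. The Harnack inequality, comparison with eigenfunctions and uniform continuity give lower bounds on the different pieces. This is carried out once for bounded $\Theta$ and once for $\Theta=\R^P$. We keep one idea from that proof, namely that the quadratic term $-\rho^2$ controls the mass carried by large phenotypes \cite[Lemma~5.1]{BouRos24}.

\paragraph{Same-time estimates.}
Alfaro, Berestycki and Raoul \cite{ABR17} bounded a nonlocal competition term by a local value of the solution at the same time, through a refined Harnack inequality. See also \cite{BHR17,Gir23}. Lemma~\ref{lem:key} below is an estimate of this kind. We obtain it from Duhamel's formula, with no pointwise decay of $u$ in $\theta$.

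\paragraph{Integral methods.}
Weighted integrals of $\log u$ go back to Nash and Moser \cite{Nas58,Mos64}, and our use of one is in the spirit of the average Lyapunov functions of permanence theory \cite{HutMor87,CCH93}. The variational formula of Section~\ref{s:eigenvalue} is a Neumann version of the Allegretto--Piepenbrink theorem. The passage from $L^2$ to $L^\infty$ decay by exponential weights is classical for Schr\"odinger semigroups. We refer to \cite{Sim82,Dav89} for these last two ideas, and we prove the versions that we need.

\section{Main result}

\subsection{Assumptions on the landscape and on the solution}\label{ss:assumptions}

We always assume that
\begin{equation}\label{eq:r}
r\in L^\infty_{loc}(\Ob)\qquad\text{and}\qquad r\leq\bar r\ \text{ for some constant }\bar r>0.
\end{equation}
For persistence, we also require the following condition, which is automatic if $\Theta$ is bounded:
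\begin{equation}\label{eq:tail}
\text{for every $a>0$ there is $R>0$ such that $r(x,\theta)\leq a$ whenever $|\theta|>R$.}
\end{equation}
These are the hypotheses of \cite{BouRos24}, without the periodicity in $x$.

The datum $u_0\in C^0(\Ob)\cap L^\infty(\R^N;L^1(\Theta))$ is bounded, nonnegative and nonzero. As in \cite{BouRos24}, a solution means a weak solution such that $u$ and $\int_\Theta|u|\de\theta$ are bounded on bounded time intervals. The coefficient $r-\rho$ is then locally bounded. By linear regularity, $u$ is continuous on $[0,+\infty)\times\Ob$ and belongs to $W^{1,2}_{p,loc}((0,+\infty)\times\Ob)$ for all $p<\infty$. In particular, $u(t):=u(t,\cdot)$ is $C^1$ on $\Ob$ for $t>0$. Existence and uniqueness are the subject of \cite[Theorem~2.1]{BouRos24}. We do not use that theorem, as our proof applies to any solution.

\subsection{Long-time behaviour of the solution}

\begin{dfi}[\cite{BouRos24}]\label{dfi:lambda}
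The generalised principal eigenvalue $\lambda[r]$ is the infimum of the numbers $\mu$ for which some positive $\phi\in W^2_{p,loc}(\Ob)$, with $p>1+N+P$, satisfies $\mcl\phi\leq\mu\phi$ in $\Omega$ and $\partial_\nu\phi\geq0$ on $\partial\Omega$.
\end{dfi}

\begin{thm}\label{thm:ltb}
Assume \eqref{eq:r}, and let $u$ be a solution of \eqref{eq:main} as in Section~\ref{ss:assumptions}.
\begin{enumerate}
\item If $\lambda[r]<0$, then $u(t)\to0$ uniformly in $\Omega$, exponentially fast, as $t\to+\infty$.
\item If $\lambda[r]>0$ and \eqref{eq:tail} holds, then for every nonempty compact set $K\subset\Ob$,
\[\liminf_{t\to+\infty}\ \min_Ku(t)>0.\]
In particular, $\displaystyle\liminf_{t\to+\infty}\,\sup_{x\in\R^N}\rho(t,x)>0$.
\end{enumerate}
\end{thm}

This contains \cite[Theorem~2.4]{BouRos24}. There, $r$ is periodic in $x$, extinction is stated for compactly supported $u_0$, and persistence means the last inequality above. The case $\lambda[r]=0$ is left aside in \cite{BouRos24}; Remark~\ref{rem:critical} shows that it leads to extinction when $u_0\in L^2(\Omega)$.

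Let us explain the proof of item 2. If $\lambda[r]>0$, some compactly supported $\psi$ with $\int\psi^2=1$ has a positive Rayleigh quotient $q$. An integration by parts shows that the geometric mean $g:=\exp\int\psi^2\log u$ satisfies $g'/g\geq q-\int\psi^2\rho$. We check that $\rho\leq q/2+Cg$ on the support of $\psi$ for large times. Hence
\[g'\geq g\,(q/2-Cg),\]
and $g$ stays away from $0$.

\subsection{Classical linear tools}\label{ss:tools}

We take the following textbook facts for granted.

\paragraph{Heat kernels.}
Let $G_t(x):=(4\pi t)^{-N/2}e^{-|x|^2/4t}$. Let $k_t(\theta,\sigma)$ be the Gaussian kernel if $\Theta=\R^P$, and the Neumann heat kernel of $\Theta$ otherwise. It is continuous and positive on $(0,+\infty)\times\overline\Theta\times\overline\Theta$, and has integral $1$ in each of $\theta$ and $\sigma$. The Dirichlet heat kernel of a ball is continuous and positive inside the ball. See \cite{Dav89,ChoKay15}.

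We write $S_t$ for the heat semigroup of $\Omega$, whose kernel is
\[\Gamma_t\big((x,\theta),(y,\sigma)\big):=G_t(x-y)\,k_t(\theta,\sigma).\]
The weak maximum principle for bounded functions, with $\rho$ regarded as a given coefficient, yields $u\geq0$ and then
\begin{equation}\label{eq:upper}
u(t+s)\leq e^{\bar rs}S_su(t)\qquad\text{for }t\geq0,\ s>0.
\end{equation}

\paragraph{Elliptic equations.}
If $f\in L^\infty_{loc}(\Ob)$, an $H^1$ weak solution of the Neumann problem for $\mu\phi-\mcl\phi=f$ belongs to $W^2_{p,loc}(\Ob)$ for all $p<\infty$, and $\partial_\nu\phi=0$ pointwise. By the strong maximum principle and the Hopf lemma, a nonnegative, nonzero function with the regularity and the two inequalities of Definition~\ref{dfi:lambda} is positive on $\Ob$. See \cite{GilTru01,Gri85}.

\section{A formula for the principal eigenvalue}\label{s:eigenvalue}

Unless otherwise indicated, integrals and $L^2$ norms are taken over $\Omega$. Let $X$ be the space of Lipschitz functions on $\Ob$ with compact support; they need not vanish on $\partial\Omega$. We set
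\[Q(\psi):=\int\big(r\psi^2-|\nabla\psi|^2\big).\]
Let $v\in W^2_{p,loc}(\Ob)$, $p>N+P$, be positive on $\Ob$, with $\partial_\nu v\geq0$. For $\psi\in X$, an integration by parts gives Picone's inequality:
\begin{equation}\label{eq:picone}
\int\psi^2\,\frac{\mcl v}{v}
\geq\int r\psi^2-\int\nabla\Big(\frac{\psi^2}{v}\Big)\cdot\nabla v
=Q(\psi)+\int\Big|\nabla\psi-\psi\frac{\nabla v}{v}\Big|^2
\geq Q(\psi).
\end{equation}

\begin{ppn}\label{ppn:rayleigh}
Under \eqref{eq:r}, we have $\lambda[r]=\sup\{Q(\psi):\ \psi\in X,\ \|\psi\|_2=1\}$.
\end{ppn}

\begin{proof}
Call $\Lambda$ the supremum, so that $\Lambda\leq\bar r$. If $\mu$ and $\phi$ are as in Definition~\ref{dfi:lambda}, then \eqref{eq:picone} with $v=\phi$ gives $\mu\geq\Lambda$. Thus $\lambda[r]\geq\Lambda$.

Conversely, let $\mu>\Lambda$. Consider the Hilbert space $H$ of all $\psi\in H^1(\Omega)$ such that
\[\|\psi\|_H^2:=\int\big(|\nabla\psi|^2+(1+\bar r-r)\psi^2\big)<+\infty.\]
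As $r$ is locally bounded, cutting off and smoothing shows that $X$ is dense in $H$. Hence the form $b(\phi,\psi):=\int(\nabla\phi\cdot\nabla\psi+(\mu-r)\phi\psi)$ satisfies, on all of $H$,
\[b(\psi,\psi)\geq(\mu-\Lambda)\|\psi\|_2^2,\qquad
\|\psi\|_H^2=b(\psi,\psi)+(1+\bar r-\mu)\|\psi\|_2^2.\]
It is therefore an equivalent scalar product. Pick a nonzero $f\geq0$ in $X$. The Riesz theorem gives a nonzero $\phi\in H$ with $b(\phi,\psi)=\int f\psi$ for all $\psi\in H$. Taking $\psi=\phi^-:=\max\{-\phi,0\}$, we get $b(\phi^-,\phi^-)\leq0$, so $\phi\geq0$. By Section~\ref{ss:tools}, $\phi$ is a positive function of $W^2_{p,loc}(\Ob)$ with $\partial_\nu\phi=0$ and $\mcl\phi=\mu\phi-f\leq\mu\phi$. Thus $\lambda[r]\leq\mu$.
\end{proof}

\section{Long-time behaviour of the solution (Theorem~\ref{thm:ltb})}

\subsection{Extinction}

\begin{proof}[Proof of Theorem~\ref{thm:ltb}, item 1]
Take $\eps>0$ and $z_0\in\Ob$. Set $\kappa:=\lambda[r]+\eps^2$, $w(z):=e^{-\eps|z-z_0|}$ and $w_n:=(w-1/n)^+$. Then $|\nabla w_n|\leq\eps w$, and $w_nu(t)\in X$ for $t>0$. We multiply \eqref{eq:main} by $w_n^2u$, integrate by parts and use Proposition~\ref{ppn:rayleigh}:
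\[\frac12\frac{\mathrm d}{\mathrm dt}\|w_nu\|_2^2+\int\rho w_n^2u^2
=Q(w_nu)+\int|\nabla w_n|^2u^2
\leq\lambda[r]\,\|w_nu\|_2^2+\eps^2\|wu\|_2^2.\]
Multiply by $2e^{-2\kappa t}$, integrate in time and let $n\to\infty$. By dominated convergence,
\begin{equation}\label{eq:energy}
e^{-2\kappa t}\|wu(t)\|_2^2+2\int_0^te^{-2\kappa s}\int\rho w^2u^2\de z\de s\leq\|wu_0\|_2^2.
\end{equation}
The norms $\|w\|_2$ and $\|\Gamma_1(z_0,\cdot)/w\|_2$ are bounded independently of $z_0$, since $\Gamma_1$ is bounded and is Gaussian in the unbounded variables. By \eqref{eq:upper} and the Cauchy--Schwarz inequality,
\[u(t+1,z_0)\leq e^{\bar r}\,\|\Gamma_1(z_0,\cdot)/w\|_2\,\|wu(t)\|_2\leq C_\eps\|u_0\|_\infty\,e^{\kappa t}.\]
If $\lambda[r]<0$, we choose $\eps$ such that $\kappa<0$, and the result follows.
\end{proof}

\subsection{Persistence}

We begin with an upper bound for $\rho$. For $a>0$, the equation gives
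\[\partial_tu-\Delta u+au\leq h:=(r-a)^+u+(2a-\rho)u.\]
By the maximum principle and Duhamel's formula,
\[u(t)\leq e^{-at}S_tu_0+\int_0^te^{-as}S_sh(t-s)\de s.\]
We integrate this in $\theta$. Since $k_s$ has integral $1$ and $(2a-\rho)\rho\leq a^2$, we obtain
\begin{equation}\label{eq:rho}
\rho(t,x)\leq e^{-at}\|\rho(0,\cdot)\|_\infty+a+\int_0^t\!\int_{\R^N}e^{-as}G_s(y)f_a(t-s,x-y)\de y\de s,
\end{equation}
where $f_a:=\int_\Theta(r-a)^+u\de\theta$. For $a=\bar r$ we have $f_a=0$. Hence $\rho$ is bounded on $[0,+\infty)\times\R^N$ by some constant $A>0$.

Next comes a lower bound for $u$. We write $K_R:=\{(x,\theta)\in\Ob:\ |x|\leq R,\ |\theta|\leq R\}$.

\begin{lem}\label{lem:lower}
For every $R>1$ there is $c_R>0$ such that
\[\min_{K_R}u(t)\geq c_R\int_{K_R}u(t-s)\qquad\text{for all }s\in[1/R,R]\text{ and }t\geq s.\]
In particular, $u>0$ on $(0,+\infty)\times\Ob$.
\end{lem}

\begin{proof}
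Let $D:=B_{\R^N}(0,2R)\times\Theta'$, where $\Theta':=\Theta$ if $\Theta$ is bounded and $\Theta':=B_{\R^P}(0,2R)$ otherwise. Let $\Gamma^D$ be the heat kernel of $D$, with Dirichlet conditions on the spheres and Neumann conditions on $\partial\Theta$. It is the product of two kernels from Section~\ref{ss:tools}, so it has a positive minimum on $[1/R,R]\times K_R\times K_R$. With $m:=A+\|r\|_{L^\infty(D)}$, the function $e^{mt}u$ is a nonnegative supersolution of the heat equation in $D$. Therefore
\[u(t,z)\geq e^{-ms}\int_D\Gamma^D_s(z,z')\,u(t-s,z')\de z',\]
which gives the inequality. Positivity follows by taking $s=t$ and $R$ large.
\end{proof}

Together, these two bounds control the competition by the local density.

\begin{lem}\label{lem:key}
Assume \eqref{eq:tail}. For every nonempty compact set $K\subset\Ob$ and every $\eps>0$, there is $C>0$ such that, for all large $t$,
\[\rho(t,x)\leq\eps+C\min_Ku(t)\qquad\text{for all }(x,\theta)\in K.\]
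\end{lem}

\begin{proof}
Let $a:=\eps/3$, and note that $0\leq f_a\leq\bar rA$. The function $e^{-as}G_s(y)$ is integrable on $(0,+\infty)\times\R^N$. We can thus choose $R>1$ so that its integral outside
\[E:=[1/R,R]\times B_{\R^N}(0,R)\]
is at most $a/(\bar rA)$. Enlarging $R$, we also have $K\subset K_R$, and $(r-a)^+=0$ for $|\theta|>R$.

Let $|x|\leq R$, and let $t\geq R$ satisfy $Ae^{-at}\leq a$. In \eqref{eq:rho}, the part of the integral outside $E$ is at most $a$, while $G_s(y)\leq R^{N/2}$ on $E$. Using Lemma~\ref{lem:lower}, we find
\[\rho(t,x)\leq3a+\bar rR^{N/2}\int_{1/R}^R\int_{K_{2R}}u(t-s,z)\de z\de s
\leq\eps+\frac{\bar rR^{1+N/2}}{c_{2R}}\,\min_Ku(t).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ltb}, item 2]
By Proposition~\ref{ppn:rayleigh}, there is $\psi\in X$ with $\|\psi\|_2=1$ and $q:=Q(\psi)>0$. Let $K$ be its support, and define
\[g(t):=\exp\Big(\int\psi^2\log u(t)\Big),\qquad t>0.\]
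As $u$ is positive and continuous and $\partial_tu\in L^p_{loc}$, the function $g$ is positive and locally absolutely continuous. Since $\psi^2$ is a probability density, we have, with Jensen's inequality,
\begin{equation}\label{eq:jensen}
\min_Ku(t)\leq g(t)\leq\int\psi^2u(t).
\end{equation}
We apply \eqref{eq:picone} with $v=u(t)$, and then Lemma~\ref{lem:key} with $\eps=q/2$. For almost every large $t$,
\[\frac{g'}{g}=\int\psi^2\,\frac{\mcl u}{u}-\int\psi^2\rho
\ \geq\ q-\Big(\frac q2+C\min_Ku(t)\Big)\ \geq\ \frac q2-Cg.\]
In other words, $(1/g)'\leq C-\frac q2(1/g)$, whence
\[\liminf_{t\to+\infty}g(t)\geq\frac{q}{2C}.\]
Finally, take any $R>1$ with $K\subset K_R$. Lemma~\ref{lem:lower} with $s=1$ and \eqref{eq:jensen} give
\[\liminf_{t\to+\infty}\ \min_{K_R}u(t)\geq\frac{c_R}{\|\psi\|_\infty^2}\,\frac{q}{2C}>0.\]
This proves the first assertion. The second one follows by integrating $u(t,0,\theta)$ over the set $\{\theta\in\Theta:\ |\theta|\leq R\}$.
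\end{proof}

\subsection{Two complements}

The proof of Theorem~\ref{thm:ltb} is complete. The same estimates give two further facts.

\begin{req}[Uniform persistence]
The constants $c_R$ and $C$ depend on $u$ only through $A$. By \eqref{eq:rho} with $a=\bar r$, we may take $A=2\bar r$ after a shift in time. The lower bound in item 2 is therefore independent of $u_0$. If $r$ is periodic in $x$, we can apply it to the translates of $u$ by the periods, and we get $\inf_{x}\liminf_{t\to+\infty}\rho(t,x)>0$.
\end{req}

\begin{req}[The borderline case]\label{rem:critical}
If $\lambda[r]=0$ and $u_0\in L^2(\Omega)$, then $u(t)\to0$ uniformly. Indeed, letting $\eps\to0$ in \eqref{eq:energy} gives $\int_0^\infty\!\int\rho u^2<+\infty$. For fixed $t$ and $\theta$, the function $v(y):=\int_\Theta k_1(\theta,\sigma)u(t,y,\sigma)\de\sigma$ satisfies $v\leq\|k_1\|_\infty\,\rho$ and $v^2\leq\|k_1\|_\infty\int_\Theta u^2\de\sigma$. By \eqref{eq:upper} and Jensen's inequality,
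\[u(t+1,x,\theta)^3\leq e^{3\bar r}\int_{\R^N}G_1(x-y)v(y)^3\de y\leq e^{3\bar r}\|k_1\|_\infty^2\int\rho(t)u(t)^2.\]
Thus $t\mapsto\|u(t)\|_\infty^3$ is integrable on $(1,+\infty)$. Using \eqref{eq:upper} once more, we conclude that $\|u(t)\|_\infty^3\leq e^{3\bar r}\int_{t-1}^t\|u(s)\|_\infty^3\de s\to0$.
\end{req}

\end{document}
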